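\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newtheorem*{Remark}{Remark}

\newcommand{\is}{\approx}
\newcommand{\ov}{\overline}

\title{A short proof of Zhil'tsov's theorem on the equational theory of epigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem announced by Zhil'tsov and proved by Costa and by Mikhailova states that epigroups and finite epigroups satisfy the same identities, and that these identities form a decidable theory with an explicit infinite basis and no finite one. We give a short self-contained proof. It repeats a single step, the elimination of a letter from an identity, and it uses neither normal forms, nor periodicity lemmas, nor Burnside semigroups.
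\end{abstract}

\section{Introduction}
\label{sec:in}

An \emph{epigroup} is a semigroup in which each element $x$ has a power lying in a subgroup. All sufficiently high powers of $x$ then lie in the same maximal subgroup $G_x$. The identity element $e_x$ of this subgroup commutes with $x$, and $xe_x\in G_x$. The inverse of $xe_x$ in $G_x$ is called the \emph{pseudoinverse} of $x$ and is written $\ov{x}$. Following Shevrin~\cite{Shevrin94,Shevrin_survey}, we regard an epigroup as a unary semigroup with the operation $x\mapsto\ov{x}$. We write $\mathfrak{E}$ for the class of epigroups and $\mathfrak{E}_{fin}$ for the class of its finite members.

The problem of describing the identities of $\mathfrak{E}$ goes back to Shevrin. The identities of $\mathfrak{E}_{fin}$ are of independent interest. Indeed, all finite semigroups are epigroups, and their pseudoinversion is the operation $x\mapsto x^{\omega-1}$ familiar from the theory of pseudovarieties. The following description of both theories was announced by Zhil'tsov~\cite{Zhiltsov}; we state it in the form given in~\cite{Mikhailova}.

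\begin{Theorem}\label{thm:main}
The classes $\mathfrak{E}$ and $\mathfrak{E}_{fin}$ have the same equational theory. This theory is decidable and has no finite basis. The following system $\Sigma$ is a basis for it:
\begin{gather}
(xy)z\is x(yz),\label{eq:assoc}\\
\ov{xy}\,x\is x\,\ov{yx},\label{eq:shift}\\
\ov{x}^2x\is\ov{x},\label{eq:unfold}\\
x^2\ov{x}\is\ov{\ov{x}},\label{eq:double}\\
\ov{\ov{x}x}\is\ov{x}x,\label{eq:idem}\\
\ov{x^p}\is\ov{x}^p\quad\text{for each prime $p$.}\label{eq:prime}
\end{gather}
\end{Theorem}

Two proofs have been published, by Costa~\cite{Costa}, who works with finite semigroups and an equivalent basis, and by Mikhailova~\cite{Mikhailova}. The hard part is to deduce from $\Sigma$ every identity of $\mathfrak{E}_{fin}$. Both authors first bring terms to a normal form and then prove that finite semigroups distinguish different normal forms. For the second stage, Mikhailova invokes Guba's solution of the word problem for free Burnside semigroups~\cite{Guba1,Guba2}. Costa analyses regular languages attached to normal forms. This extends the treatment in~\cite{ACZ} of McCammond's normal forms~\cite{McCammond} for finite aperiodic semigroups. In the aperiodic case there are also model-theoretic approaches~\cite{HK,vGS}.

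Our argument simplifies the two sides of an identity together, by changing the alphabet. We pick a letter $a$ under an innermost bar and treat every other letter, together with the block of $a$'s following it, as one new letter. The identities $\Sigma$ suffice to rewrite both sides in the new letters, apart from their leading blocks. A finite automaton shows that, if the original identity holds in $\mathfrak{E}_{fin}$, then the leading blocks agree and the new identity also holds in $\mathfrak{E}_{fin}$. The number of pseudoinversions needed to compute the two sides does not grow, while the word under the chosen bar gets shorter. So the process ends with an identity between ordinary words.

Section~\ref{sec:monoids} contains the elementary facts that we need. The elimination step is carried out in Section~\ref{sec:elimination}, and the theorem is deduced in Section~\ref{sec:proof}. Apart from the facts in the first paragraph above, we rely only on the basics of equational logic: varieties have free algebras, and an identity that holds in all models of $\Sigma$ has a finite deduction from $\Sigma$ (Birkhoff's completeness theorem).

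Several ingredients have earlier sources. For ordinary words our change of alphabet is Lazard elimination, see~\cite[Chapter~5]{Lothaire}. Comparing two succinctly described words by repeatedly replacing blocks with new letters is the idea of Je\.z's recompression~\cite{Jez}. Proposition~\ref{prop:decode} is an elementary relative of the theorems, due to Margolis, Sapir and Weil~\cite{MSW} and to Almeida and Steinberg~\cite{AS}, that finite and rational codes generate free profinite monoids; our automaton is a variant of the usual wreath product construction. The calculations with $\Sigma$ in Section~\ref{sec:monoids} are standard, cf.~\cite{Shevrin_survey,Mikhailova}. Decidability is obtained by McKinsey's argument~\cite{McKinsey}. The example that excludes a finite basis is Volkov's and is taken from~\cite{Mikhailova}. Our contribution is the induction by elimination that replaces both the construction and the separation of normal forms.

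\section{$\Sigma$-monoids}
\label{sec:monoids}

\subsection{Basic definitions}
\label{sec:basic}

\begin{Lemma}\label{lem:sound}
Every epigroup satisfies $\Sigma$.
\end{Lemma}

\begin{proof}
We have $\ov{x}x=x\ov{x}=e_x$, and on each subgroup pseudoinversion is the group inversion. This gives \eqref{eq:unfold}--\eqref{eq:idem}. Since $G_{x^p}=G_x$ and $x^pe_x=(xe_x)^p$, we get~\eqref{eq:prime}. For~\eqref{eq:shift}, put $u=xy$ and $v=yx$, so that $u^kx=xv^k$ for all $k\ge1$. If $n$ is such that $u^n\in G_u$ and $v^n\in G_v$, then
\[
\ov{u}x=\ov{u}^{n+1}xv^n=\ov{u}^{n+1}xv^{2n+1}\ov{v}^{n+1}
=\ov{u}^{n+1}u^{2n+1}x\ov{v}^{n+1}=u^nx\ov{v}^{n+1}=x\ov{v}.\qedhere
\]
\end{proof}

We shall use three consequences of $\Sigma$:
\begin{gather}
\ov{x^n}\is\ov{x}^n\quad\text{for each $n\ge1$},\label{eq:power}\\
x\ov{x}\is\ov{x}x,\label{eq:commute}\\
\ov{xy}\is x\,\ov{yx}^{\,2}\,y.\label{eq:rotate}
\end{gather}
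The first follows from~\eqref{eq:prime} by factoring $n$ into primes. By~\eqref{eq:shift} with $y=x$, the element $x$ commutes with $\ov{x^2}\is\ov{x}^2$. Hence it commutes with $\ov{x}^2x\is\ov{x}$, which is~\eqref{eq:commute}. Finally, $\ov{xy}\is\ov{xy}^{\,2}xy$ by~\eqref{eq:unfold}, and two applications of~\eqref{eq:shift} yield~\eqref{eq:rotate}.

A \emph{$\Sigma$-monoid} is a monoid with a unary operation satisfying $\Sigma$ and $\ov{1}=1$. Any unary semigroup satisfying $\Sigma$ extends to a $\Sigma$-monoid: adjoin a new identity element $1$ and put $\ov{1}=1$. Indeed, the only new instance of $\Sigma$ that is not trivial is~\eqref{eq:shift} with $y=1$, and this is~\eqref{eq:commute}.

Let $F(X)$ be the free $\Sigma$-monoid over an alphabet $X$, which may be infinite. \emph{Homomorphisms} are to preserve the product, the element $1$ and the unary operation. \emph{Submonoids}, in contrast, are not required to be closed under the unary operation.

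A \emph{finite monoid} is always understood to carry its pseudoinversion, so it is a $\Sigma$-monoid by Lemma~\ref{lem:sound}. In a finite monoid $\ov{x}=x^{n!-1}$ for all large $n$. Therefore its submonoids are closed under pseudoinversion, and any map between finite monoids that preserves the product and $1$ is a homomorphism.

For $u,v\in F(X)$, we write $u\sim v$ if $h(u)=h(v)$ for every homomorphism $h$ from $F(X)$ to a finite monoid. Our main task is to prove that $\sim$ is the equality relation. For ordinary words this is immediate. Two different words of the free monoid $X^*$ remain different in the finite quotient of $X^*$ in which all words that are factors of neither of them are collapsed to a zero. Thus we may identify $X^*$ with the submonoid of $F(X)$ generated by $X$, and $\sim$ is the equality relation on it.

\subsection{Blocks}

Fix a letter $a\in X$, and put $e=\ov{a}a$ and $g=ea$. By~\eqref{eq:commute} and~\eqref{eq:unfold}, the elements $a,\ov{a},e,g$ commute with each other, and
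\[
e^2=e,\qquad eg=g,\qquad e\ov{a}=\ov{a},\qquad g\ov{a}=e.
\]
So $g$ and $\ov{a}$ are mutually inverse elements of a subgroup with identity element $e$. For $q\in\mathbb{Z}$, let $a^{\omega+q}$ denote the $q$-th power of $g$ in this subgroup. The elements of the set
\[
E=\{a^n\mid n\ge0\}\cup\{a^{\omega+q}\mid q\in\mathbb{Z}\}
\]
are called \emph{blocks}.

\begin{Lemma}\label{lem:blocks}
\emph{1.} The set $E$ is a submonoid of $F(X)$ closed under the unary operation.

\emph{2.} For every finite set $D\subseteq E$, some homomorphism from $F(X)$ to a finite monoid is injective on $D$.
\end{Lemma}

\begin{proof}
1. Since $aa^{\omega+q}=a^{\omega+q}a=a^{\omega+q}ea=a^{\omega+q+1}$, the set $E$ is a submonoid. Every block is a positive power of one of $1,a,e,\ov{a},g$, so by~\eqref{eq:power} it is enough to apply the unary operation to these five elements. The first two give $1$ and $\ov{a}=a^{\omega-1}$. Further, $\ov{e}=e$ by~\eqref{eq:idem} and $\ov{\ov{a}}=g$ by~\eqref{eq:double}. Applying~\eqref{eq:double} to $\ov{a}$, we get $\ov{g}=\ov{a}^2\,\ov{\ov{a}}=\ov{a}^2g\in E$.

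2. Write each element of $D$ as $a^n$ or $a^{\omega+q}$, and take a positive integer $N$ greater than all the numbers $n$ and $2|q|$ that arise. Send every letter to the generator of the monoid $\langle c\mid c^N=c^{2N}\rangle$. Here $c^N,\dots,c^{2N-1}$ form a cyclic group of order $N$, generated by the image $c^{N+1}$ of $g$. The blocks $a^n\in D$ go to different elements outside this group. The blocks $a^{\omega+q}\in D$ go to different elements inside it, because the numbers $q$ are different modulo $N$.
\end{proof}

\subsection{Towers}

Rewriting a term by~\eqref{eq:rotate} duplicates subterms. We therefore measure terms in such a way that a pseudoinverse, once computed, can be reused at no cost.

Given a sequence $(w_1,\dots,w_r)$ of elements of $F(X)$, where $r\ge0$, let $W_i$ be the submonoid generated by $X\cup\{\ov{w_1},\dots,\ov{w_i}\}$. We call the sequence a \emph{tower} over $X$ if $w_i\in W_{i-1}$ for $i=1,\dots,r$, and we say that it \emph{covers} the elements of $W_r$. Any two elements of $F(X)$ are covered by a common tower: represent them by terms and list the subterms that stand under bars, inner ones first.

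The first entry $w_1$ of a non-empty tower lies in $W_0=X^*$, so it has a length $|w_1|$. The \emph{size} of the tower is the pair $(r,|w_1|)$; the empty tower has size $(0,0)$. Sizes are compared lexicographically, and this is a well-ordering.

\begin{Lemma}\label{lem:last}
For any tower, each element $t\ne1$ of $W_i$ can be written as $t=t_0x$ with $t_0\in W_i$ and $x\in X$.
\end{Lemma}

\begin{proof}
We induct on $i$. Write $t$ as a product of generators of $W_i$ different from $1$. If the last factor is a letter, we are done. Otherwise it is $\ov{w_j}=\ov{w_j}^{\,2}w_j$, where $j\le i$ and $w_j\ne1$, and the induction hypothesis applies to $w_j\in W_{j-1}$.
\end{proof}

\section{Elimination of a letter}
\label{sec:elimination}

\subsection{Overview}

We keep the letter $a\in X$ and its monoid of blocks $E$. Put $B=X\setminus\{a\}$, take $Y=B\times E$ as a new alphabet, and define a homomorphism
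\[
\varphi\colon F(Y)\to F(X),\qquad \varphi(b,d)=bd\quad(b\in B,\ d\in E).
\]
In this section we establish two propositions. The first rewrites elements of $F(X)$ in the new alphabet, and the second says that the rewriting respects the relation $\sim$.

\begin{Proposition}\label{prop:rewrite}
Let $(w_1,\dots,w_r)$, $r\ge1$, be a tower over $X$ such that $a$ occurs in the word $w_1$. Then there is a tower $(z_1,\dots,z_r)$ over $Y$ with $|z_1|<|w_1|$ such that every element covered by the first tower equals $s\varphi(t)$ for some $s\in E$ and some $t$ covered by the second.
\end{Proposition}

\begin{Proposition}\label{prop:decode}
Let $s,s'\in E$ and $t,t'\in F(Y)$. If $s\varphi(t)\sim s'\varphi(t')$, then $s=s'$ and $t\sim t'$.
\end{Proposition}

\begin{Example}
Let $u=\ov{\ov{a}ba}$ and $v=\ov{a}\,\ov{b}\,a$; these terms agree in all groups. With the new letters $x=(b,a\ov{a})$, $y=(b,1)$ and $z=(b,a)$, the identities~\eqref{eq:rotate} and~\eqref{eq:unfold} give
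\[
u=\ov{a}\;\ov{ba\ov{a}}^{\,2}\,ba=\ov{a}\,\varphi(\ov{x}^2z),\qquad
v=\ov{a}\;\ov{b}^{\,2}\,ba=\ov{a}\,\varphi(\ov{y}^2z).
\]
So $u\sim v$ would imply $\ov{x}^2z\sim\ov{y}^2z$. When we eliminate $x$ from this pair, the leading blocks are $x^{\omega-2}$ and $1$. They differ, so $u\is v$ fails in some finite monoid.
\end{Example}

\subsection{Rewriting a tower}

\begin{proof}[Proof of Proposition~\ref{prop:rewrite}]
Let $(z_1,\dots,z_i)$ be any tower over $Y$, and let $Z_i$ be the submonoid that it covers. We first observe that a block standing on the right can be absorbed into the last letter:
\begin{equation}\label{eq:absorb}
\text{if $1\ne t\in Z_i$ and $s\in E$, then $\varphi(t)s=\varphi(z)$ for some $z\in Z_i$.}
\end{equation}
Indeed, $t=t_0\,(b,d)$ with $t_0\in Z_i$ by Lemma~\ref{lem:last}, and we take $z=t_0\,(b,ds)$.

It follows that the set $E\varphi(Z_i)$ is a submonoid of $F(X)$. Namely, a product $s_1\varphi(t_1)\,s_2\varphi(t_2)$ equals $s_1s_2\varphi(t_2)$ if $t_1=1$, and it has the form $s_1\varphi(zt_2)$ with $z\in Z_i$ otherwise. This submonoid contains $X$, since $a\in E$ and $b=\varphi(b,1)$ for $b\in B$. In particular, $W_0\subseteq E\varphi(Z_0)$.

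We now choose $z_1,\dots,z_r$ one after another so that $W_i\subseteq E\varphi(Z_i)$ for each $i$. Suppose that $z_1,\dots,z_{i-1}$ have been chosen. By the previous paragraph, it suffices to find $z_i\in Z_{i-1}$ for which $\ov{w_i}\in E\varphi(Z_i)$. As $w_i\in W_{i-1}$, we can write $w_i=s\varphi(t)$ with $s\in E$ and $t\in Z_{i-1}$. If $t=1$, then $\ov{w_i}=\ov{s}\in E$ by Lemma~\ref{lem:blocks}, and we put $z_i=1$. If $t\ne1$, then~\eqref{eq:absorb} provides $z_i\in Z_{i-1}$ with $\varphi(z_i)=\varphi(t)s$, and~\eqref{eq:rotate} gives
\[
\ov{w_i}=\ov{s\varphi(t)}=s\,\ov{\varphi(t)s}^{\,2}\,\varphi(t)=s\,\varphi\bigl(\ov{z_i}^{\,2}\,t\bigr)\in E\varphi(Z_i).
\]

It remains to control the length of $z_1$. Write $w_1=a^{n_0}b_1a^{n_1}\cdots b_ka^{n_k}$ with $k\ge0$, $b_j\in B$ and $n_j\ge0$. At the step $i=1$ we take $s=a^{n_0}$ and $t=(b_1,a^{n_1})\cdots(b_k,a^{n_k})$. Then $z_1$ is a word of length $k$, and $k<|w_1|$ because $a$ occurs in $w_1$.
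\end{proof}

\subsection{Decoding by a finite automaton}

\begin{proof}[Proof of Proposition~\ref{prop:decode}]
Choose a finite set $D\subseteq E$ containing $s$ and $s'$ such that $t$ and $t'$ are represented by terms in letters from $B\times D$. By Lemma~\ref{lem:blocks}, there is a homomorphism $\gamma$ from $F(X)$ to a finite monoid $C$ that is injective on $D$.

Let $h$ be any homomorphism from $F(Y)$ to a finite monoid $M$. Since $\gamma$ is injective on $D$, for each $b\in B$ there is a function $h_b\colon C\to M$ such that $h_b(\gamma(d))=h(b,d)$ for all $d\in D$. The states of our automaton are all functions $f\colon C\to M$, and the letters of $X$ act on them as follows:
\[
(f\cdot a)(c)=f(\gamma(a)c),\qquad (f\cdot b)(c)=f(1)\,h_b(c)\qquad(b\in B,\ c\in C).
\]
(One may think of $f(c)$ as the value to be returned if the rest of the input is a block with image $c$.) Let $T$ be the finite monoid of all transformations of the set of states, acting on the right. The action of the letters extends to a homomorphism $\theta\colon F(X)\to T$, and we write $f\cdot u$ for the image of $f$ under $\theta(u)$.

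For $c_0\in C$, let $\sigma(c_0)\in T$ send $f$ to the function $c\mapsto f(c_0c)$. The map $\sigma\colon C\to T$ preserves the product and $1$, so it is a homomorphism. The homomorphisms $\theta$ and $\sigma\circ\gamma$ agree on $a$, and hence on $E$. Thus
\begin{equation}\label{eq:read-block}
(f\cdot d)(1)=f(\gamma(d))\quad\text{for all states $f$ and all $d\in E$.}
\end{equation}
For $(b,d)\in B\times D$, this gives
\[
(f\cdot bd)(1)=(f\cdot b)(\gamma(d))=f(1)\,h(b,d).
\]
In other words, the homomorphism $F(Y)\to T\times M$, $z\mapsto(\theta(\varphi(z)),h(z))$, maps $B\times D$ into the set
\[
P=\{(\tau,m)\in T\times M\mid (f\tau)(1)=f(1)\,m\text{ for all states }f\}.
\]
Clearly $P$ is a submonoid of the finite monoid $T\times M$, so it is closed under pseudoinversion. Therefore $t$ and $t'$ are mapped into $P$ as well. Together with~\eqref{eq:read-block}, this yields
\[
(f\cdot s\varphi(t))(1)=(f\cdot s)(1)\,h(t)=f(\gamma(s))\,h(t),
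\]
and likewise for $s'$ and $t'$. By assumption, $s\varphi(t)$ and $s'\varphi(t')$ have the same image under $\theta$. Hence
\begin{equation}\label{eq:output}
f(\gamma(s))\,h(t)=f(\gamma(s'))\,h(t')\quad\text{for every function }f\colon C\to M.
\end{equation}

Taking for $f$ the constant function $1$, we obtain $h(t)=h(t')$. Since $h$ was arbitrary, $t\sim t'$. Next, let $M$ be a two-element monoid and let $h$ send everything to $1$. Then~\eqref{eq:output} says that no function $C\to M$ distinguishes $\gamma(s)$ from $\gamma(s')$. So $\gamma(s)=\gamma(s')$, and $s=s'$ by the choice of $\gamma$.
\end{proof}

\section{Proof of the theorem}
\label{sec:proof}

\begin{Proposition}\label{prop:separate}
For every alphabet $X$ and all $u,v\in F(X)$, if $u\sim v$, then $u=v$.
\end{Proposition}

\begin{proof}
We induct, for all alphabets at once, on the size of a tower $(w_1,\dots,w_r)$ covering $u$ and $v$. If $r=0$, then $u$ and $v$ are words, and this case was settled in Subsection~\ref{sec:basic}. If $r\ge1$ and $w_1=1$, then $\ov{w_1}=1$, so $(w_2,\dots,w_r)$ is a smaller tower covering $u$ and $v$, and the induction hypothesis applies.

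Otherwise we eliminate a letter $a$ occurring in $w_1$. By Proposition~\ref{prop:rewrite}, we have $u=s\varphi(t)$ and $v=s'\varphi(t')$, where $s,s'$ are blocks and $t,t'$ are covered by a common tower of smaller size. By Proposition~\ref{prop:decode}, $s=s'$ and $t\sim t'$. The induction hypothesis gives $t=t'$, whence $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sound}, every consequence of $\Sigma$ holds in $\mathfrak{E}$, and hence in $\mathfrak{E}_{fin}$. Conversely, let an identity $u\is v$ over $X$ hold in $\mathfrak{E}_{fin}$. Then $u\sim v$, so $u=v$ in $F(X)$ by Proposition~\ref{prop:separate}. Thus $u\is v$ holds in all $\Sigma$-monoids. Since every unary semigroup satisfying $\Sigma$ extends to a $\Sigma$-monoid, $u\is v$ is a consequence of $\Sigma$. So $\mathfrak{E}$ and $\mathfrak{E}_{fin}$ have the same equational theory, and $\Sigma$ is a basis for it.

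To decide whether an identity belongs to this theory, run two searches in parallel: one for a deduction of the identity from the recursive set $\Sigma$, and one for a finite semigroup in which the identity fails. (Pseudoinversion is computable from the multiplication table.) By what we have just proved, exactly one of the searches succeeds.

Finally, suppose that the theory has a finite basis. This basis is deducible from a finite part of $\Sigma$. Hence, for some prime $p$, the identity $\ov{x^p}\is\ov{x}^p$ follows from the other members of $\Sigma$. Volkov's example~\cite{Mikhailova} shows that this is impossible. Let $H$ be the group of order $p$ with a zero adjoined. In place of pseudoinversion, equip $H$ with the operation given by $\ov{1}=1$ and $\ov{x}=0$ for $x\ne1$. As $H$ is a commutative semigroup, it satisfies~\eqref{eq:assoc} and~\eqref{eq:shift}. In~\eqref{eq:unfold}--\eqref{eq:idem}, and in $\ov{x^q}\is\ov{x}^q$ for a prime $q\ne p$, both sides equal $1$ when $x=1$ and equal $0$ otherwise. However, a generator $x$ of the group has $\ov{x^p}=1$ and $\ov{x}^p=0$.
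\end{proof}

\begin{Remark}
The induction also gives a decision procedure that involves no search. Store blocks by their exponents, and store elements of $W_i$ as products of its generators. The construction in Proposition~\ref{prop:rewrite} is then effective. Its only test is whether $t=1$, and a term represents $1$ exactly when it contains no letter, as one sees by sending all letters to $0$ in the monoid $\{1,0\}$. Now follow the proof of Proposition~\ref{prop:separate}: reject if $s\ne s'$, otherwise replace the pair $u,v$ by $t,t'$, and compare the two words that remain when the tower is empty.
\end{Remark}

\end{document}
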